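\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Sy}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Multipliers with an arbitrary modulus of smoothness]{Fourier multipliers with an arbitrary modulus of smoothness in Banach function spaces}
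\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a maximal operator to the local modulus of smoothness of an arbitrary bounded symbol on $\R^d$, and prove that it dominates the associated Fourier multiplier. From this we determine, up to endpoints and in every dimension, which isotropic smoothness conditions imply $L^p$ bounds: they are those that satisfy a single-scale restriction inequality on the torus, uniformly in the scale. Such bounds then extend to weighted and general Banach function spaces. We also characterize the conditions that give bounds for all Muckenhoupt weights, and show that in $2$-concave function spaces the boundedness of the new maximal operator is necessary, again up to endpoints. One application is a common extension of the theorems of H\"ormander and of Coifman, Rubio de Francia and Semmes.
\end{abstract}

\maketitle

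\section{Introduction}

Rubio de Francia extrapolation turns weighted estimates into estimates in function spaces. Suppose that $T$ is bounded on $L^2(w)$ for all $w\in A_2$, with a bound depending on $[w]_{A_2}$. In the form developed by Nieraeth \cite{Ni23}, the conclusion is that $T$ is bounded on every Banach function space $X$ such that the Hardy--Littlewood maximal operator $M$ is bounded on $X$ and $X'$. There are limited range versions, and the admissible spaces are now much better understood \cite{Le26,Ca26}.

This theory does not say which operators satisfy its hypothesis. For Fourier multipliers $T_mf=(m\widehat f\,)^\vee$ we have a list of sufficient conditions: those of Mikhlin--H\"ormander, Marcinkiewicz, Calder\'on--Torchinsky \cite{CT77}, Sj\"ogren--Sj\"olin \cite{SS81} and Coifman--Rubio de Francia--Semmes \cite{CRS88}, with weighted versions in \cite{KW79,Ku80,Kr14,ALV19}. Each of them restricts, in its own way, how much the symbol may oscillate on a cube.

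\bigskip

Our aim is to allow the bound on the oscillation to be an \emph{arbitrary} function of the cube, and to decide which such functions yield a multiplier theorem.

Write $Q(\xi,t):=\xi+(-t,t)^d$. A \emph{modulus} is a function $\omega$ from these cubes to $[0,1]$ that increases under inclusion. We set $\omega(\xi,t):=\omega(Q(\xi,t))$. For an integer $N\geq1$ let
\[
\osc_N(m;Q):=\inf_{\deg p<N}\|m-p\|_{L^\infty(Q)},
\]
where $p$ runs over polynomials, and let
\[
\Sy^N_\omega:=\big\{m:\ \|m\|_{L^\infty(\R^d)}\leq1,\ \osc_N(m;Q)\leq\omega(Q)\text{ for all }Q\big\}.
\]
Every symbol bounded by $1$ lies in such a class, namely the one with $\omega=\osc_N(m;\cdot)$. We call $\omega$ \emph{$N$-regular} if it has the usual property of a modulus of smoothness of order $N$:
\[
\omega(\xi,\lambda t)\leq C\lambda^N\omega(\xi,t)\qquad(\lambda\geq1).
\]
Regularity is used only to prove necessity.

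For a dyadic cube $I$ of side length $1/t$, let $\mathcal P_\omega(I)$ be the set of trigonometric polynomials
\[
P(x)=\sum_{k\in\Z^d}\omega(tk,t)\,c_k\,e^{2\pi itk\cdot x},\qquad\sum_k|c_k|^2\leq1.
\]
The maximal operator attached to $\omega$ is
\[
M_\omega f:=\sup_{I\text{ dyadic}}\big(\langle f\rangle_{1,I}+\|f\|_{\omega,I}\big)\ind_I,
\qquad
\|f\|_{\omega,I}:=\sup_{P\in\mathcal P_\omega(I)}\frac1{|I|}\int_I|fP|\,\mathrm dx.
\]
With the convention $\omega^0\equiv1$, our main theorem reads as follows.

\begin{TheoremLetter}\label{thm:A}
Let $\omega$ be any modulus, let $N\geq1$, and let $a,b\geq0$ with $a+b<1$. For all $m\in\Sy^N_\omega$ and $f,g\in L^\infty_c(\R^d)$,
\[
\|(T_mf)g\|_{L^1(\R^d)}\lesssim_{d,N}\frac1{1-a-b}\,
\big\|M(M_{\omega^a}f)\,M(M_{\omega^b}g)\big\|_{L^1(\R^d)}.
\]
\end{TheoremLetter}

Each average in $M_\omega$ involves only one scale, so the interaction between scales has been reduced to a supremum. For $r\in[1,2]$, let $\ZZ_r(\omega)\in[0,\infty]$ be the best constant in the restriction inequality
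\begin{equation}\label{eq:Z}
\Big(\sum_{k\in\Z^d}\omega(tk,t)^2|\widehat u(k)|^2\Big)^{\frac12}\leq\ZZ_r(\omega)\|u\|_{L^r(\T^d)},\qquad t\in2^{\Z}.
\end{equation}
This inequality decides whether $\omega$ yields a multiplier theorem.

\begin{TheoremLetter}\label{thm:B}
Let $\omega$ be an $N$-regular modulus and let $r\in[1,2)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $T_m$ is bounded on $L^p(\R^d)$ for all $m\in\Sy^N_\omega$ and all $p\in(r,r')$;
\item $\ZZ_q(\omega)<\infty$ for all $q\in(r,2)$;
\item the operators $T_m$, $m\in\Sy^N_\omega$, are uniformly bounded on each $r$-convex Banach function space $X$ such that $M_r$ is bounded on $X$ and $M_2$ is bounded on $X'$.
\end{enumerate}
The implications \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(i)} hold for every modulus.
\end{TheoremLetter}

Thus, apart from endpoints, a regular condition can fail to give $L^p$ bounds only because of random signs at a single scale. The implication (i)$\Rightarrow$(iii) is an extrapolation theorem whose hypothesis involves no weights.

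The full Muckenhoupt classes correspond to the same inequality for $\omega^{1/2}$.

\begin{TheoremLetter}\label{thm:C}
Let $\omega$ be an $N$-regular modulus. The following are equivalent:
\begin{enumerate}[(i)]
\item for some increasing function $\Phi$, we have $\|T_m\|_{L^2(w)}\leq\Phi([w]_{A_2})$ for all $m\in\Sy^N_\omega$ and $w\in A_2$;
\item $\ZZ_q(\omega^{1/2})<\infty$ for all $q\in(1,2)$;
\item for some increasing function $\Phi$, we have $\|T_m\|_X\leq\Phi(\|M\|_X+\|M\|_{X'})$ for all $m\in\Sy^N_\omega$ and all Banach function spaces $X$ such that $M$ is bounded on $X$ and $X'$.
\end{enumerate}
\end{TheoremLetter}

In a general space, $M_\omega$ cannot be replaced by an $L^r$ maximal operator without loss. The next result shows that $M_\omega$ itself is the right object. Here $X^\theta$ and $X_{1,2}$ are the rescaled spaces of \cite{Ni23}, recalled in Section~\ref{sec:bfs}. For instance, $L^p(w)^\theta=L^{p/\theta}(w)$.

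\begin{TheoremLetter}\label{thm:D}
Let $\omega$ be an $N$-regular modulus and let $X$ be a Banach function space.
\begin{enumerate}[(i)]
\item Suppose that $M$ is bounded on $X$ and $M_2$ is bounded on $X'$. If $M_{\omega^a}$ is bounded on $X$ for some $a\in[0,1)$, then the $T_m$, $m\in\Sy^N_\omega$, are uniformly bounded on $X$.
\item Suppose that $X$ is $2$-concave and $M$ is bounded on $X_{1,2}$. If the $T_m$, $m\in\Sy^N_\omega$, are uniformly bounded on $X$, then $M_{\omega^a}$ is bounded on $X^\theta$ whenever $0<\theta<a\leq1$.
\end{enumerate}
\end{TheoremLetter}

This is an analogue, for arbitrary regular moduli, of Rutsky's results on the necessity of maximal bounds for Calder\'on--Zygmund operators \cite{Ru14}.

\bigskip

The closest earlier work is by Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis and Vitturi \cite{BCDFPV24}. They study multipliers on the line that satisfy Mikhlin or variation conditions off a closed null set $\Xi$. They characterize the bounds for the Mikhlin and Marcinkiewicz classes through Zygmund inequalities for sets such as $\lfloor2^j\Xi\rfloor$. For those classes their results are more precise than ours, as they include endpoint estimates. Their multiscale Zygmund property in $L^r$ is \eqref{eq:Z} for an essentially $\{0,1\}$-valued modulus on $\R$, see Section~\ref{sec:sets}. Here the dimension and the modulus are arbitrary, so singularities of all strengths may occur together and may be dense. Moreover, Theorem~\ref{thm:A} assumes no restriction inequality, which is what makes Theorem~\ref{thm:D} possible.

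Finitely many singular frequencies are treated in \cite{NOT10,Be12}. Control by specially designed maximal operators is known for oscillatory symbols with a prescribed radial profile \cite{Be14,BB17,Ve26}. Beltran, Roos and Seeger \cite{BRS24} deduce sparse bounds from estimates for the dyadic pieces of a symbol around the origin. Their conditions detect cancellation in the symbol and ours do not, while ours require no distinguished point.

Several ideas in the proofs are borrowed. Splitting a symbol by the size of its oscillation goes back to \cite{CRS88}. Projecting the bad parts of a Calder\'on--Zygmund decomposition onto the singular frequencies comes from \cite{TW01,NOT10,BCDFPV24}. The final summation in Theorem~\ref{thm:A} is a tent space argument \cite{CMS85}.

\bigskip

We give three applications. Theorem~\ref{thm:var} is an isotropic bounded variation theorem in $\R^d$. Theorem~\ref{thm:single} concerns a \emph{single} multiplier and $A_1$ weights. It gives a necessary condition and a sufficient condition that differ only in whether oscillation is measured in $L^2$ or in $L^\infty$. Theorem~\ref{thm:metric} removes the regularity assumption for first order conditions on the line.

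Some things are not achieved. We prove no endpoint estimates, and strong endpoint bounds fail in general (Remark~\ref{rem:sharp}). We do not close the gap in Theorem~\ref{thm:single}. For general limited ranges we only obtain a sufficient condition (Corollary~\ref{cor:rs}). Anisotropic and multiparameter conditions are outside our scope.

\bigskip

The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} lists the results we cite and sets up the geometry of a modulus.
\item Section~\ref{sec:examples} contains bounds for $M_\omega$ and examples.
\item Section~\ref{sec:dom} proves Theorem~\ref{thm:A}.
\item Section~\ref{sec:main} proves Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D}.
\item Section~\ref{sec:appl} contains the applications.
\end{itemize}

\subsection*{Notation}
Distances are taken in the maximum norm $|\cdot|$. Cubes in frequency are called $Q$, and cubes in space are called $I$ or $J$. The half-open dyadic cubes of side length $\ell(I)=2^j$ form the set $\D_j$. We put $\langle f\rangle_{p,I}:=|I|^{-1/p}\|f\|_{L^p(I)}$ and $M_pf:=\sup_I\langle f\rangle_{p,I}\ind_I$, with the supremum over all cubes, and $M:=M_1$. Further, $L^p(w):=L^p(\R^d,w\,\mathrm dx)$ and $\varphi_t:=t^{-d}\varphi(\cdot/t)$. We write $\|T\|_X$ for the norm of $T$ on $X$.

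\section{Preliminaries}\label{sec:prelim}

\subsection{Banach function spaces and cited results}\label{sec:bfs}
Banach function spaces over $\R^d$ are understood as in \cite{Ni23}: they have the ideal, Fatou and saturation properties. The K\"othe dual of $X$ is $X'$, and $X''=X$. We set $\|f\|_{X^\theta}:=\||f|^{1/\theta}\|_X^\theta$. The space $X$ is $r$-convex if $X^r$ is normed. It is $2$-concave if $(X')^2$ is normed, and in that case $X_{1,2}:=((X')^2)'$.

We say that $T_m$ is bounded on $X$ if $\|T_mf\|_X\leq C\|f\|_X$ for all $f\in L^2\cap X$. By truncation and the Fatou property, it suffices to consider $f\in L^\infty_c\cap X$.

Besides standard Fourier analysis and weighted theory, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $M$ is bounded on $X$, then $\|M_q\|_X\lesssim_d\|M\|_X$ for some $q>1$ that depends only on $d$ and an upper bound for $\|M\|_X$. See \cite[Theorem~2.34]{Ni23}, which quantifies a result from \cite{LO10}.
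\item\label{F2} If $X$ is $2$-concave, then $\|f\|_X$ is the minimum of $\|w\|_{X_{1,2}}^{1/2}\|u\|_{L^2}$ over all $w,u\geq0$ with $|f|\leq w^{1/2}u$ \cite[Corollary~2.12]{Ni23}.
\item\label{F3} (Krivine.) A bounded linear map $S$ between Banach lattices satisfies
\[
\Big\|\Big(\sum_i|Sg_i|^2\Big)^{\frac12}\Big\|\lesssim\|S\|\,\Big\|\Big(\sum_i|g_i|^2\Big)^{\frac12}\Big\|
\]
with an absolute constant \cite[Theorem~1.f.14]{LT79}.
\item\label{F4} (de Leeuw.) If an $L^p(\R^d)$ multiplier is continuous at each point of $\xi_0+t\Z^d$, then its restriction to this set is an $L^p(\T^d)$ multiplier of no larger norm \cite[Theorem~4.3.7]{Gr14}.
\item\label{F5} (Coifman--Rochberg.) If $0<Mh<\infty$ a.e.\ and $\theta\in(0,1)$, then $[(Mh)^\theta]_{A_1}\lesssim_{d,\theta}1$ \cite[Theorem~7.2.7]{Gr14}.
\item\label{F6} (Whitney's inequality.) With $\Delta_hm:=m(\cdot+h)-m$, we have
\[
\inf_{\deg p<N}\int_Q|m-p|^2\lesssim_{d,N}\frac1{|Q|}\int_{|h|\leq\ell(Q)}\int_Q|\Delta_h^Nm|^2\,\mathrm d\xi\,\mathrm dh,
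\]
see \cite[Appendix]{HN07}.
\end{enumerate}

\subsection{The scale functions of a modulus}\label{sec:scale}
Let $\omega$ be a modulus. For $n\geq1$ define
\[
\rho_n(\xi):=\sup\{t>0:\omega(\xi,t)\leq2^{-n}\},\qquad\sup\varnothing:=0.
\]
Then $\omega(\xi,t)\leq2^{-n}$ for $t<\rho_n(\xi)$, and $\omega(\xi,t)>2^{-n}$ for $t>\rho_n(\xi)$. Clearly $\rho_{n+1}\leq\rho_n$. Since $Q(\eta,t-|\xi-\eta|)\subseteq Q(\xi,t)$, either $\rho_n\equiv\infty$, or $\rho_n$ is finite and $1$-Lipschitz. Assume the latter.

Put $\delta_j:=2^{-j-5}$ and fix $0\leq\beta\in C^\infty_c((-1,1)^d)$ of integral $1$. Define
\[
\psi_{n,j}:=\ind_{\{\rho_n\leq4\delta_j\}}*\beta_{\delta_j},\qquad
\zeta_{n,j}:=\psi_{n,j}-\psi_{n,j+1},\qquad
\widetilde\zeta_{n,j}:=\psi_{n,j-1}-\psi_{n,j+2}.
\]
The Lipschitz property gives
\begin{equation}\label{eq:psi}
\psi_{n,j}=1\text{ on }\{\rho_n\leq3\delta_j\},\qquad\supp\psi_{n,j}\subseteq\{\rho_n\leq5\delta_j\}.
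\end{equation}
Consequently
\begin{equation}\label{eq:zeta}
\supp\zeta_{n,j}\subseteq\{\tfrac32\delta_j\leq\rho_n\leq5\delta_j\},\qquad
\supp\widetilde\zeta_{n,j}\subseteq A_{n,j}:=\{\tfrac34\delta_j\leq\rho_n\leq10\delta_j\}.
\end{equation}
Moreover, $\zeta_{n,j}\geq0$, $\sum_j\zeta_{n,j}=1$ on $\{\rho_n>0\}$, and $\widetilde\zeta_{n,j}=1$ on $\supp\zeta_{n,j}$. For fixed $n$, each point lies in at most four of the sets $A_{n,j}$.

We call a smooth symbol $\nu$ \emph{$(n,j)$-adapted} if
\[
\supp\nu\subseteq\Sigma_{n,j}:=\{\rho_n<2^{-j-1}\},\qquad|\partial^\gamma\nu|\lesssim_{d,N,\gamma}2^{j|\gamma|}
\]
for every multi-index $\gamma$, whose order we denote by $|\gamma|$. The symbols $\psi_{n,j-1}$, $\zeta_{n,j}$ and $\widetilde\zeta_{n,j}$ are $(n,j)$-adapted.

\begin{lemma}\label{lem:local}
Let $a\geq0$ and $I,J\in\D_j$, and let $u$ be bounded and vanish outside $J$. Then
\begin{equation}\label{eq:restr}
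\|\widehat u\|_{L^2(\Sigma_{n,j})}\leq2^{an}|J|^{\frac12}\|u\|_{\omega^a,J}.
\end{equation}
If $\nu$ is $(n,j)$-adapted, then
\begin{equation}\label{eq:offdiag}
\langle T_\nu u\rangle_{2,I}\lesssim2^{an}\big(1+2^{-j}\dist(I,J)\big)^{-2d-2}\|u\|_{\omega^a,J}.
\end{equation}
\end{lemma}
\begin{proof}
Let $t=2^{-j}$ and $|\eta|\leq t/2$. If $tk+\eta\in\Sigma_{n,j}$, then $\omega(tk,t)\geq\omega(tk+\eta,t/2)>2^{-n}$. By duality in $\ell^2$,
\[
\sum_{k:\,tk+\eta\in\Sigma_{n,j}}|\widehat u(tk+\eta)|^2
\leq2^{2an}\sum_k\omega(tk,t)^{2a}|\widehat u(tk+\eta)|^2
\leq2^{2an}|J|^2\|u\|_{\omega^a,J}^2.
\]
Integration in $\eta$ gives \eqref{eq:restr}.

Let $c$ be the center of $J$ and put $y(x):=t(x-c)$. For $|\gamma|\leq2d+2$, Plancherel's theorem and the Leibniz rule give
\[
\|y^\gamma T_\nu u\|_{L^2}\lesssim\sum_{\gamma'\leq\gamma}\big\|\widehat{y^{\gamma'}u}\big\|_{L^2(\Sigma_{n,j})}.
\]
As $|y^{\gamma'}u|\leq|u|$, \eqref{eq:offdiag} follows from \eqref{eq:restr}.
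\end{proof}

\subsection{Test symbols}
Regularity guarantees that $\Sy^N_\omega$ is rich enough.

\begin{lemma}\label{lem:test}
Let $\omega$ be $N$-regular and let $\kappa\in C^\infty_c((-\frac12,\frac12)^d)$. There is a constant $C$ such that $C\Sy^N_\omega$ contains:
\begin{enumerate}[(a)]
\item every finite sum $m=\sum_k\varepsilon_k\,\omega(tk,t)\,\kappa(\cdot/t-k)$ with $t>0$ and $|\varepsilon_k|\leq1$;
\item every smooth $m$ with $|m|\leq2^{-n}$ and $\rho_n^N|\nabla^Nm|\leq2^{-n}$, whenever $\rho_n$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=Q(\xi,\tau)$. In (a), every term whose support meets $Q$ satisfies $Q(tk,t)\subseteq Q(\xi,3\max(t,\tau))$. If $\tau\geq t$, then $|m|\lesssim\omega(\xi,3\tau)\lesssim\omega(Q)$ on $Q$. If $\tau<t$, Taylor's formula gives
\[
\osc_N(m;Q)\lesssim(\tau/t)^N\omega(\xi,3t)\lesssim\omega(Q).
\]
In (b), put $\rho=\rho_n(\xi)$. If $\tau\geq\rho/2$, then $|m|\leq2^{-n}<\omega(\xi,3\tau)\lesssim\omega(Q)$. Otherwise $\rho_n\geq\rho/2$ on $Q$, and
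\[
\osc_N(m;Q)\lesssim(\tau/\rho)^N2^{-n}\leq(\tau/\rho)^N\omega(\xi,2\rho)\lesssim\omega(Q).\qedhere
\]
\end{proof}

\section{Examples of moduli and bounds for their maximal operators}\label{sec:examples}

\begin{proposition}\label{prop:Z}
Let $\omega$ be a modulus and $r\in[1,2]$.
\begin{enumerate}[(a)]
\item We have $M_\omega f\leq(1+\ZZ_r(\omega))M_rf$.
\item If $\theta\in(0,1)$ and $\frac1q=\frac\theta r+\frac{1-\theta}2$, then $\ZZ_q(\omega^\theta)\leq\ZZ_r(\omega)^\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
The dual form of \eqref{eq:Z} says that $\langle P\rangle_{r',I}\leq\ZZ_r(\omega)$ for $P\in\mathcal P_\omega(I)$, so (a) is H\"older's inequality. For (b), apply Stein's interpolation theorem to $u\mapsto(\omega(tk,t)^z\widehat u(k))_k$, using Parseval's identity for $\operatorname{Re}z=0$.
\end{proof}

\subsection{Singular sets}\label{sec:sets}
Let $\Xi\subseteq\R^d$ be closed and non-empty. Then
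\[
\omega(\xi,t)=\min\big(1,t/\dist(\xi,\Xi)\big)^N
\]
is an $N$-regular modulus. Up to a constant, $\Sy^N_\omega$ contains the bounded symbols with $|\nabla^Nm|\leq\dist(\cdot,\Xi)^{-N}$ off $\Xi$. Mikhlin's condition is the case $\Xi=\{0\}$. Let $\Xi_t:=\lfloor\Xi/t\rfloor\subseteq\Z^d$. We have
\[
\ind_{\Xi_t}(k)\leq\omega(tk,t)\leq\omega(tk,t)^{\frac12}\lesssim\sum_{l\in\Z^d}(1+|l|)^{-\frac N2}\ind_{\Xi_t}(k+l).
\]
So for $N>2d$, both $\ZZ_q(\omega)$ and $\ZZ_q(\omega^{1/2})$ are comparable to the supremum of the $\Lambda(q')$ constants of the sets $\Xi_t$. For $d=1$ this is the condition in \cite{BCDFPV24}.

\subsection{Bounded variation over cubes}
Let $v\in[1,\infty)$. We say that $\omega$ has \emph{bounded $v$-variation on annuli} if
\begin{equation}\label{eq:var}
\sup_{t\in2^\Z}\ \sup_{l\geq0}\sum_{2^l\leq|k|<2^{l+1}}\omega(tk,t)^v<\infty.
\end{equation}

\begin{proposition}\label{prop:var}
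If \eqref{eq:var} holds, $r\in(1,2]$ and $a=v(\frac1r-\frac12)$, then $\ZZ_r(\omega^a)<\infty$.
\end{proposition}
\begin{proof}
Let $u_l$ be smooth Littlewood--Paley pieces of $u$ with $\widehat u_l(k)=\widehat u(k)$ for $2^l\leq|k|<2^{l+1}$. Since $\frac{2a}v+\frac2{r'}=1$, the inequalities of H\"older and Hausdorff--Young give
\[
\sum_{k\neq0}\omega(tk,t)^{2a}|\widehat u(k)|^2\lesssim\sum_l\|u_l\|_{L^r}^2
\leq\Big\|\Big(\sum_l|u_l|^2\Big)^{\frac12}\Big\|_{L^r}^2\lesssim\|u\|_{L^r}^2.
\]
The term $k=0$ is at most $\|u\|_{L^r}^2$.
\end{proof}

For $d=N=1$, condition \eqref{eq:var} holds for $\omega=\osc_1(m;\cdot)$ if $m$ has uniformly bounded $v$-variation on the dyadic blocks. In any dimension it holds for $\omega=\osc_N(m;\cdot)$ with $N>d/v$, if the dilates $m(2^j\cdot)$ are bounded in $B^{d/v}_{v,1}$ locally on $\R^d\setminus\{0\}$. Indeed, if $F$ has spectrum in a ball of radius $R$, then the Plancherel--P\'olya inequality, together with Taylor's formula when $tR\leq1$, gives
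\[
\big\|\big(\osc_N(F;Q(tk,t))\big)_k\big\|_{\ell^v}\lesssim R^{\frac dv}\|F\|_{L^v}\qquad(t>0).
\]
This covers H\"ormander's condition with more than $d/v$ derivatives in $L^v$.

\section{Domination by maximal operators}\label{sec:dom}

Throughout this section, implicit constants depend only on $d$ and $N$ unless stated otherwise. We assume that
\begin{equation}\label{eq:origin}
\omega(Q)=1\quad\text{whenever }0\in Q.
\end{equation}
This is harmless in Theorem~\ref{thm:A}. Enlarging $\omega$ in this way changes $\omega(tk,t)$ only for $k=0$, so it at most doubles $M_{\omega^a}$ and $M_{\omega^b}$. By \eqref{eq:origin} we have $\rho_n(\xi)\leq|\xi|$, and Section~\ref{sec:scale} applies for every $n$.

\subsection{Decomposition of the symbol}

\begin{proposition}\label{prop:decomp}
Let $m\in\Sy^N_\omega$. There are $(n,j)$-adapted symbols $\mu_{n,j}$, supported in $\supp\zeta_{n,j}$, such that
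\[
m=\sum_{n\geq1}\sum_{j\in\Z}2^{-n}\mu_{n,j}\quad\text{a.e.\ outside }Z:=\bigcup_n\{\rho_n=0\}.
\]
\end{proposition}
\begin{proof}
Choose $\varphi\in C^\infty_c((-1,1)^d)$ with $p*\varphi=p$ for all polynomials of degree less than $N$, and set $m_j:=m*\varphi_{\delta_j}$. Subtracting a polynomial of best approximation on the relevant cube, we obtain
\begin{align}
|m(\xi)-m_j(\xi)|&\lesssim\omega(\xi,\delta_j)&&\text{at Lebesgue points of $m$},\label{eq:approx}\\
|\partial^\gamma(m_j-m_i)(\xi)|&\lesssim2^{\max(i,j)|\gamma|}\,\omega(\xi,\delta_{\min(i,j)})&&\text{for all }\xi.\label{eq:diff}
\end{align}
By \eqref{eq:zeta}, we have $\omega(\xi,\delta_j)\leq2^{-n}$ on $\supp\zeta_{n,j}$. Put
\[
m^{[n]}:=\sum_j\zeta_{n,j}m_j,\qquad m^{[0]}:=0.
\]
Then \eqref{eq:approx} gives $|m-m^{[n]}|\lesssim2^{-n}$ a.e.\ outside $Z$. Define
\[
\mu_{1,j}:=2\zeta_{1,j}m_j,\qquad
\mu_{n,j}:=2^n\zeta_{n,j}\sum_i\zeta_{n-1,i}(m_j-m_i)\quad(n\geq2).
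\]
Outside $Z$ we have $\sum_j2^{-n}\mu_{n,j}=m^{[n]}-m^{[n-1]}$, which gives the expansion.

Since $|m|\leq1$, the symbol $\mu_{1,j}$ is $(1,j)$-adapted. Let $n\geq2$ and $\xi\in\supp\zeta_{n,j}$. At most two indices $i$ have $\xi\in\supp\zeta_{n-1,i}$. For these,
\[
\tfrac32\delta_j\leq\rho_n(\xi)\leq\rho_{n-1}(\xi)\leq5\delta_i,
\]
so $i\leq j+1$. Also $\omega(\xi,\delta_{\min(i,j)})\leq2^{1-n}$. The Leibniz rule and \eqref{eq:diff} now give $|\partial^\gamma\mu_{n,j}(\xi)|\lesssim_\gamma2^{j|\gamma|}$.
\end{proof}

\subsection{A Carleson estimate}
The next proposition controls the interaction between scales for a fixed $n$.

\begin{proposition}\label{prop:carleson}
Let $n\geq1$ and $a\geq0$. For $j\in\Z$, let $\nu_j$ be $(n,j)$-adapted and supported in $A_{n,j}$. For $f\in L^\infty_c(\R^d)$ and $\alpha>0$ put
\[
h:=2^{an}M_{\omega^a}f,\qquad\Omega:=\{Mh>\alpha\}.
\]
Then every dyadic cube $I_0$ satisfies
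\begin{equation}\label{eq:carleson}
\sum_j\sum_{\substack{I\in\D_j\\I\subseteq I_0,\ I\not\subseteq\Omega}}\|T_{\nu_j}f\|^2_{L^2(I)}\lesssim\alpha^2|I_0|.
\end{equation}
\end{proposition}
\begin{proof}
Call the cubes in this sum \emph{good}. We may assume that $I_0$ is good. Note that $|f|\leq h$ a.e., and that $2^{an}\|f\|_{\omega^a,J}\leq\langle h\rangle_{1,J}$ for each dyadic cube $J$.

We first record a tail estimate. Let $I\in\D_j$ be good and let $E$ be a union of cubes $K\in\D_j$, each carrying an $(n,j)$-adapted symbol $\sigma_K$. By \eqref{eq:offdiag},
\begin{equation}\label{eq:tail}
\begin{split}
\sum_{K\subseteq E}\langle T_{\sigma_K}(f\ind_K)\rangle_{2,I}
&\lesssim\sum_{K\subseteq E}\big(1+2^{-j}\dist(I,K)\big)^{-2d-2}\langle h\rangle_{1,K}\\
&\lesssim\alpha\big(1+2^{-j}\dist(I,E)\big)^{-d-1},
\end{split}
\end{equation}
because $I$ contains a point where $Mh\leq\alpha$. We now split $f$ into three parts.

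\emph{The far part.} Apply \eqref{eq:tail} with $E=\R^d\setminus3I_0$. The contribution of $f\ind_E$ to \eqref{eq:carleson} is at most a constant times
\[
\alpha^2|I_0|\sum_{2^j\leq\ell(I_0)}\big(2^j/\ell(I_0)\big)^{2d+2}\lesssim\alpha^2|I_0|.
\]

\emph{The projected part.} Let $\mathcal J$ consist of the maximal cubes among the dyadic $J\subseteq\Omega\cap3I_0$ with $\ell(J)\leq\ell(I_0)$. Since $\Omega$ is open, they partition $\Omega\cap3I_0$. For $J\in\mathcal J$ we have $3J\not\subseteq\Omega$: if $\ell(J)<\ell(I_0)$, the parent of $J$ is not contained in $\Omega$, and otherwise $I_0\subseteq3J$. Hence $\langle h\rangle_{1,J}\lesssim\alpha$. For $J\in\mathcal J\cap\D_i$ put $\psi_J:=\psi_{n,i-1}$, and define
\[
\widetilde f:=f\ind_{3I_0\setminus\Omega}+\sum_{J\in\mathcal J}T_{\psi_J}(f\ind_J).
\]
The first term is bounded by $\alpha$. As $\psi_J$ is $(n,i)$-adapted, \eqref{eq:offdiag} gives, for $u\in L^2$,
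\[
\int|T_{\psi_J}(f\ind_J)\,u|
\lesssim\alpha|J|\sum_{K\in\D_i}\big(1+2^{-i}\dist(K,J)\big)^{-2d-2}\langle u\rangle_{2,K}
\lesssim\alpha\int_JM_2u.
\]
Since $M_2$ is of weak type $(2,2)$, we have $\int_EM_2u\lesssim|E|^{1/2}\|u\|_{L^2}$ for every measurable $E$. Thus the series defining $\widetilde f$ converges in $L^2$, and $\|\widetilde f\|_{L^2}\lesssim\alpha|I_0|^{1/2}$. By the bounded overlap of the sets $A_{n,j}$,
\[
\sum_j\|T_{\nu_j}\widetilde f\|_{L^2}^2\lesssim\alpha^2|I_0|.
\]

\emph{The remainder.} Let $J\in\mathcal J\cap\D_i$. By \eqref{eq:psi}, we have $\nu_j(1-\psi_J)=0$ if $i<j$, and $\nu_j(1-\psi_J)=\nu_j$ if $i\geq j+4$. So $\nu_j(1-\psi_J)$ is $(n,j)$-adapted in all cases, and
\[
T_{\nu_j}(f\ind_{3I_0}-\widetilde f)=\sum_{J\in\mathcal J,\ \ell(J)\geq2^j}T_{\nu_j(1-\psi_J)}(f\ind_J).
\]
Let $E_j$ be the union of the cubes in this sum, and subdivide them into cubes from $\D_j$. A good cube in $\D_j$ is disjoint from $E_j$, since otherwise it would lie in $\Omega$. By \eqref{eq:tail}, the contribution of $f\ind_{3I_0}-\widetilde f$ to \eqref{eq:carleson} is at most a constant times
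\begin{align*}
&\alpha^2\sum_j\int_{\R^d\setminus E_j}\big(1+2^{-j}\dist(x,E_j)\big)^{-2d-2}\,\mathrm dx\\
&\qquad\leq\alpha^2\sum_{J\in\mathcal J}\sum_{2^j\leq\ell(J)}\int_{\R^d\setminus J}\big(1+2^{-j}\dist(x,J)\big)^{-2d-2}\,\mathrm dx\\
&\qquad\lesssim\alpha^2\sum_{J\in\mathcal J}\sum_{2^j\leq\ell(J)}2^j\ell(J)^{d-1}\lesssim\alpha^2|I_0|.
\end{align*}
The three estimates together prove \eqref{eq:carleson}.
\end{proof}

\subsection{The main estimate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $f,g\neq0$. Suppose first that $Z_n:=\{\rho_n=0\}$ has positive measure for some $n$. Choose $J\in\D_0$ with $u:=f\ind_J\neq0$. Since $\widehat u$ is real analytic, $\|\widehat u\|_{L^2(Z_n)}>0$. By \eqref{eq:restr}, there is a $c>0$ with $\|f\|_{\omega^a,I}\geq c|I|^{-1/2}$ for all dyadic $I\supseteq J$. Hence $M(M_{\omega^a}f)$ is bounded below by a positive multiple of $(1+|x|)^{-d/2}$. The same holds for $M(M_{\omega^b}g)$, so the right-hand side in the theorem is infinite.

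We may therefore assume that $|Z|=0$. As the right-hand side depends only on $|g|$, it suffices to estimate $\int(T_mf)\overline g$. Proposition~\ref{prop:decomp}, Plancherel's theorem and dominated convergence give
\[
\Big|\int(T_mf)\overline g\Big|\leq\sum_{n\geq1}2^{-n}\sum_j\sum_{I\in\D_j}\|T_{\mu_{n,j}}f\|_{L^2(I)}\|T_{\widetilde\zeta_{n,j}}g\|_{L^2(I)}.
\]
Fix $n$ and denote the two norms by $F_I$ and $G_I$. Put $h:=2^{an}M_{\omega^a}f$ and $h':=2^{bn}M_{\omega^b}g$, and for $l\in\Z$ let
\[
\Omega_l:=\{Mh>2^l\},\qquad\Omega'_l:=\{Mh'>2^l\}.
\]
The functions $Mh$ and $Mh'$ are bounded, and are bounded away from zero on each cube. So every dyadic $I$ has a least $l$ with $I\not\subseteq\Omega_l$ and a least $l'$ with $I\not\subseteq\Omega'_{l'}$.

Sort any finite set of dyadic cubes into families $\mathcal F_{l,l'}$ according to these two integers. The maximal cubes of $\mathcal F_{l,l'}$ are disjoint and lie in $\Omega_{l-1}\cap\Omega'_{l'-1}$. Apply the Cauchy--Schwarz inequality and Proposition~\ref{prop:carleson} inside each of them. This yields
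\[
\sum_{l,l'}\sum_{I\in\mathcal F_{l,l'}}F_IG_I
\lesssim\sum_{l,l'}2^{l+l'}|\Omega_{l-1}\cap\Omega'_{l'-1}|
\lesssim\int(Mh)(Mh').
\]
The finite set was arbitrary, so
\[
\Big|\int(T_mf)\overline g\Big|\lesssim\sum_{n\geq1}2^{-n(1-a-b)}\int M(M_{\omega^a}f)\,M(M_{\omega^b}g).
\]
Summing the geometric series completes the proof.
\end{proof}

The following consequence holds for every modulus, with or without \eqref{eq:origin}.

\begin{corollary}\label{cor:rs}
Let $1\leq r\leq2\leq s\leq\infty$, and let $a,b\geq0$ with $a+b<1$. For every modulus $\omega$, every $m\in\Sy^N_\omega$ and every Banach function space $X$,
\[
\|T_m\|_X\lesssim_{d,N}\frac{(1+\ZZ_r(\omega^a))(1+\ZZ_{s'}(\omega^b))}{1-a-b}\,\|M_r\|_X^2\,\|M_{s'}\|_{X'}^2.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:A} and Proposition~\ref{prop:Z}(a), $\|(T_mf)g\|_{L^1}$ is at most a constant times the displayed fraction times $\|M_rM_rf\|_X\|M_{s'}M_{s'}g\|_{X'}$. Take the supremum over $g\in L^\infty_c$ with $\|g\|_{X'}\leq1$.
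\end{proof}

\section{Characterizations in Lebesgue, weighted and general function spaces}\label{sec:main}

\subsection{Lebesgue spaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (ii), and let $X$ be as in (iii). By \ref{F1} applied to $X^r$, the operator $M_q$ is bounded on $X$ for some $q\in(r,2)$. Proposition~\ref{prop:Z}(b), starting from an exponent in $(r,q)$, gives $a<1$ with $\ZZ_q(\omega^a)<\infty$. Corollary~\ref{cor:rs} with $b=0$ and $s=2$ yields (iii).

For (iii)$\Rightarrow$(i), take $X=L^p(\R^d)$ with $r<p<2$ and use duality. Regularity has not been used so far.

Assume (i), and let $q\in(r,2)$. The class $\Sy^N_\omega$ is the unit ball of a Banach space continuously embedded in $L^\infty$. By the closed graph theorem, the $T_m$ are uniformly bounded on $L^q(\R^d)$. Choose $\kappa(0)=1$ in Lemma~\ref{lem:test}(a). By \ref{F4},
\[
\Big\|\sum_k\varepsilon_k\,\omega(tk,t)\,\widehat u(k)e^{2\pi ik\cdot x}\Big\|_{L^q(\T^d)}\lesssim\|u\|_{L^q(\T^d)}
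\]
for trigonometric polynomials $u$, uniformly in $t$ and in the signs $\varepsilon_k$. Khintchine's inequality gives (ii).
\end{proof}

\begin{remark}\label{rem:sharp}
Regularity cannot be dropped from (i)$\Rightarrow$(ii) when $d\geq2$. Let $\omega$ equal $1$ on the cubes that meet $\{\xi_1=0\}$ and $0$ on all others. Then the symbols in $\Sy^N_\omega$ are constant on the two half-spaces, while $\ZZ_q(\omega)=\infty$ for $q<2$.

Also, $\ZZ_r(\omega)<\infty$ does not imply bounds on $L^r$. Let $d=1$, $0<\alpha<\frac12$ and $\frac1r=\frac12+\alpha$. By H\"older and Hausdorff--Young, each compactly supported $m\in C^\alpha$ has $\ZZ_r(\osc_1(m;\cdot))<\infty$. Now let $R_j$ be Rudin--Shapiro polynomials with spectrum $[2^j,2^{j+1})\cap\Z$. The classical example $\sum_j2^{-j/r}R_j$ belongs to $C^\alpha$, and its coefficients are not in $\ell^r$. Hence a smooth cutoff of it is not an $L^r$ multiplier.
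\end{remark}

\subsection{Muckenhoupt weights}
For Theorem~\ref{thm:C} we need to extract local estimates from weighted ones. The weights below are of the kind used in \cite{LL26} to deduce sparse bounds from weighted bounds.

\begin{lemma}\label{lem:weights}
Let $q\in(1,2)$, let $\Phi$ be increasing, and let $f$ be bounded and vanish outside a cube $J$.
\begin{enumerate}[(a)]
\item If $\|T_m\|_{L^2(w)}\leq\Phi([w]_{A_1})$ for all $w\in A_1$, then
\[
\|T_mf\|_{L^2(\R^d\setminus3J)}\lesssim_{d,q,\Phi}|J|^{\frac12}\langle f\rangle_{q,J}.
\]
\item If $\|T_m\|_{L^2(w)}\leq\Phi([w]_{A_2})$ for all $w\in A_2$, and $I$ is a translate of $J$ that is disjoint from $3J$, then $\langle T_mf\rangle_{q',I}\lesssim_{d,q,\Phi}\langle f\rangle_{q,J}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $\langle f\rangle_{q,J}=1$ and put $w_f:=M(1+|f|^q)^{2/q-1}$. By \ref{F5}, $[w_f]_{A_1}\lesssim1$. Moreover, $w_f\eqsim1$ outside $3J$, and $\int|f|^2w_f^{-1}\leq\int|f|^q=|J|$.

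The transpose of $T_m$ is its conjugate by the reflection $x\mapsto-x$. So in (a), $T_m$ is bounded on $L^2(w_f^{-1})$, and the claim follows.

For (b), let $g$ be bounded and vanish outside $I$, with $\langle g\rangle_{q,I}=1$. The weight $w:=w_g/w_f$ has $[w]_{A_2}\lesssim1$, so
\[
\|(T_mf)g\|_{L^1}\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}\lesssim|J|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume (ii). By \ref{F1}, there is a $q\in(1,2)$, depending only on $d$ and a bound for $\|M\|_X+\|M\|_{X'}$, such that $M_q$ is bounded on $X$ and $X'$ with controlled norms. Proposition~\ref{prop:Z}(b) gives $a<\frac12$ with $\ZZ_q(\omega^a)<\infty$. Corollary~\ref{cor:rs} with $b=a$ and $r=s'=q$ yields (iii). Muckenhoupt's theorem gives (iii)$\Rightarrow$(i).

Assume (i). Choose $\kappa\geq0$ in Lemma~\ref{lem:test}(a) with support so small that $\check\kappa$ has no zeros in $[-5,5]^d$. Let $K\subseteq\Z^d$ be finite and put
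\[
G(x):=\sum_{k\in K}\omega(tk,t)e^{2\pi ik\cdot x}.
\]
Since $[w]_{A_2}$ is dilation invariant, convolution with $\check\kappa G$ satisfies the hypothesis of Lemma~\ref{lem:weights}(b), uniformly in $t$ and $K$. So it maps $L^q(J)$ to $L^{q'}(I)$, where $J=[0,1)^d$ and $I=J+3e_1$.

On $[-4,4]^d$ we can write $1/\check\kappa(x)=\int e^{2\pi ix\cdot\eta}\sigma(\eta)\,\mathrm d\eta$ with $\sigma\in L^1$. Averaging over modulations shows that convolution with $G$ also maps $L^q(J)$ to $L^{q'}(I)$. By periodicity, $\|G*u\|_{L^{q'}(\T^d)}\lesssim\|u\|_{L^q(\T^d)}$. Pairing with $u$ gives
\[
\sum_{k\in K}\omega(tk,t)|\widehat u(k)|^2\lesssim\|u\|_{L^q(\T^d)}^2,
\]
which is (ii).
\end{proof}

\subsection{General Banach function spaces}
In a general space it is not enough to test one scale at a time. We therefore build all scales into a single square function.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
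Part (i) follows from Theorem~\ref{thm:A} and H\"older's inequality.

For (ii), put $W:=X_{1,2}$, so that $W'=(X')^2$. Let $\chi_n$ be the modulus $\ind_{\{\omega>2^{-n}\}}$, and define
\[
\mathcal M_nw:=\sup_{I\text{ dyadic}}\ \sup_{P\in\mathcal P_{\chi_n}(I)}\langle w|P|^2\rangle_{1,I}\ind_I.
\]
We claim that
\begin{equation}\label{eq:claim}
\|\mathcal M_nw\|_W\lesssim4^n\|w\|_W\qquad(n\geq1).
\end{equation}
If $\rho_n\equiv\infty$, then $\mathcal M_n=0$, so assume that $\rho_n$ is finite. By the Fatou property, we may restrict to a finite set of dyadic cubes $I$, with one polynomial $P_I\in\mathcal P_{\chi_n}(I)$ for each. Choose $j_*$ such that they all have side length at most $2^{j_*}$.

\emph{Step 1: a square function.} Fix real $\chi,\widetilde\chi\in C^\infty_c(\R^d)$ with $\sum_k\chi(\cdot-k)=1$ and $\widetilde\chi=1$ on $\supp\chi$. For $j<j_*$ and $k\in\Z^d$ set
\[
\phi_{j,k}:=\zeta_{n,j}\,\chi(2^j\cdot-k),\qquad\widetilde\phi_{j,k}:=\widetilde\zeta_{n,j}\,\widetilde\chi(2^j\cdot-k).
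\]
For $j=j_*$ use $\psi_{n,j_*}$ and $\psi_{n,j_*-1}$ in place of $\zeta_{n,j}$ and $\widetilde\zeta_{n,j}$. The supports have bounded overlap, and $\widetilde\phi_{j,k}=1$ on $\supp\phi_{j,k}$. By Lemma~\ref{lem:test}(b), every finite sum $2^{-n}\sum\pm\phi_{j,k}$ lies in $C\Sy^N_\omega$. Khintchine's inequality gives
\[
\Big\|\Big(\sum_{j,k}|T_{\phi_{j,k}}g|^2\Big)^{\frac12}\Big\|_X\lesssim2^n\|g\|_X\qquad(g\in L^2\cap X).
\]
Apply \ref{F3} to this map, from the closure of $L^2\cap X$ in $X$ to $X(\ell^2)$. We obtain
\begin{equation}\label{eq:krivine}
\Big\|\Big(\sum_{I,j,k}|T_{\phi_{j,k}}g_I|^2\Big)^{\frac12}\Big\|_X\lesssim2^n\Big\|\Big(\sum_I|g_I|^2\Big)^{\frac12}\Big\|_X.
\end{equation}

\emph{Step 2: synthesis of the polynomials.} Fix a Schwartz function $\Psi$ with spectrum in $[-1,1]^d$ and $|\Psi|\geq1$ on $[-\frac12,\frac12]^d$. For $I\in\D_i$ with center $c_I$ put $F^I:=P_I\Psi(2^{-i}(\cdot-c_I))$. Its spectrum is a compact subset of $\{\rho_n\leq2^{1-i}\}$, where $\psi_{n,i-5}=1$. Hence
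\begin{equation}\label{eq:synth}
F^I=\sum_{j,k}T_{\phi_{j,k}}F^I_{j,k},\qquad F^I_{j,k}:=\ind_{\{j\geq i-5\}}T_{\widetilde\phi_{j,k}}F^I,
\end{equation}
and the sum is finite. We show that for $v\geq0$,
\begin{equation}\label{eq:pieces}
\sum_{j,k}\int|F^I_{j,k}|^2v\lesssim|I|\inf_IMv.
\end{equation}
Translate so that $c_I=0$, and let $j\geq i-5$. Integration by parts and the Cauchy--Schwarz inequality give
\[
(1+2^{-j}|x|)^{d+1}|F^I_{j,k}(x)|\lesssim2^{-\frac{jd}2}\sum_{|\gamma|\leq d+1}2^{-i|\gamma|}\big\|\partial^\gamma\widehat{F^I}\big\|_{L^2(\supp\widetilde\phi_{j,k})}.
\]
Also $2^{-jd}\int(1+2^{-j}|x|)^{-2d-2}v\lesssim\inf_IMv$. By bounded overlap and Plancherel's theorem, the left-hand side of \eqref{eq:pieces} is at most a constant times
\[
\sum_{|\gamma|\leq d+1}\|(2^{-i}x)^\gamma F^I\|_{L^2}^2\,\inf_IMv.
\]
Since $P_I$ is periodic and $\langle P_I\rangle_{2,I}\leq1$, this proves \eqref{eq:pieces}.

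\emph{Step 3: duality.} Let $0\leq w\in W$ and $0\leq u\in W'$. Choose disjoint sets $E_I\subseteq I$ with
\[
\max_I\langle w|P_I|^2\rangle_{1,I}\ind_I=\sum_I\langle w|P_I|^2\rangle_{1,I}\ind_{E_I},
\]
and put $a_I:=|I|^{-1}\int_{E_I}u$. Use $|P_I|\ind_I\leq|F^I|$, and then \eqref{eq:synth} together with the dual form of \eqref{eq:krivine}. This gives
\begin{align*}
\int u\max_I\langle w|P_I|^2\rangle_{1,I}\ind_I
&\leq\|w\|_W\Big\|\sum_Ia_I|F^I|^2\Big\|_{W'}\\
&\lesssim4^n\|w\|_W\Big\|\sum_{I,j,k}a_I|F^I_{j,k}|^2\Big\|_{W'}.
\end{align*}
By \eqref{eq:pieces}, the integral of the last function against $0\leq v\in W$ is at most a constant times
\[
\sum_Ia_I|I|\inf_IMv\leq\int uMv\lesssim\|u\|_{W'}\|v\|_W.
\]
This proves \eqref{eq:claim}.

\emph{Step 4: factorization.} Let $f\in X^\theta$. By \ref{F2}, we have $|f|\leq w^{\theta/2}u$ with $\|w\|_W^{\theta/2}\|u\|_{L^{2/\theta}}=\|f\|_{X^\theta}$. If $\langle P\rangle_{2,I}\leq1$, then H\"older's inequality gives
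\[
\langle fP\rangle_{1,I}\leq\langle w|P|^2\rangle_{1,I}^{\frac\theta2}\langle u\rangle_{2,I}.
\]
Split each polynomial in $\mathcal P_{\omega^a}(I)$ according to the sets $\{2^{-n}<\omega\leq2^{1-n}\}$. We find
\[
M_{\omega^a}f\leq\Big((Mw)^{\frac\theta2}+\sum_{n\geq1}2^{a(1-n)}(\mathcal M_nw)^{\frac\theta2}\Big)M_2u.
\]
The operator $M_2$ is bounded on $L^{2/\theta}$. So \ref{F2} and \eqref{eq:claim} give
\[
\|M_{\omega^a}f\|_{X^\theta}\lesssim\sum_{n\geq0}2^{-n(a-\theta)}\|f\|_{X^\theta},
\]
and the series converges.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{A bounded variation theorem in every dimension}

\begin{theorem}\label{thm:var}
Let $\|m\|_{L^\infty}\leq1$, and suppose that $\osc_N(m;\cdot)$ satisfies \eqref{eq:var} for some $N\geq1$ and $v\in[1,\infty)$. Let $1<r\leq2\leq s<\infty$ with $\frac1r-\frac1s<\frac1v$. Then $T_m$ is bounded on every Banach function space $X$ such that $M_r$ is bounded on $X$ and $M_{s'}$ is bounded on $X'$. In particular, it is bounded on $L^p(\R^d)$ if $1<p<\infty$ and $|\frac1p-\frac12|<\frac1v$.
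\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:var} and Corollary~\ref{cor:rs}, with $a=v(\frac1r-\frac12)$ and $b=v(\frac12-\frac1s)$.
\end{proof}

By Section~\ref{sec:examples}, this contains the $L^p$ theorems of H\"ormander, Marcinkiewicz and \cite{CRS88}. Unlike the higher-dimensional variation in \cite{Xu96}, it involves only grids of congruent cubes, and no mixed differences over rectangles.

\subsection{Individual multipliers}
The constant in \eqref{eq:Z} makes sense for any non-negative function of cubes.

\begin{theorem}\label{thm:single}
Let $\|m\|_{L^\infty}\leq1$ and $N>d/2$. Put
\[
\omega_\infty(Q):=\osc_N(m;Q),\qquad\omega_2(Q):=\inf_{\deg p<N}\langle m-p\rangle_{2,Q}.
\]
Each of the following statements implies the next:
\begin{enumerate}[(i)]
\item $\ZZ_q(\omega_\infty)<\infty$ for all $q\in(1,2)$;
\item for some increasing $\Phi$, we have $\|T_m\|_{L^2(w)}\leq\Phi([w]_{A_1})$ for all $w\in A_1$;
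\item $\ZZ_q(\omega_2)<\infty$ for all $q\in(1,2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i) and let $w\in A_1$. Then $M_q$ is bounded on $L^2(w^{-1})$ for some $q\in(1,2)$ that depends only on $d$ and $[w]_{A_1}$. By Proposition~\ref{prop:Z}(b), $\ZZ_q(\omega_\infty^b)<\infty$ for some $b<1$. Choose $a\in(0,1-b)$. The same proposition gives $r<2$ with $\ZZ_r(\omega_\infty^a)<\infty$. As $M_r$ is bounded on $L^2(w)$, Corollary~\ref{cor:rs} yields (ii).

Assume (ii). Since this hypothesis is dilation invariant, it suffices to prove \eqref{eq:Z} for $t=1$. Let $|h|\leq2$ and $e(x):=e^{2\pi ih\cdot x}$. The iterated commutator
\[
Bu:=\sum_{l=0}^N\binom Nl(z-e)^{N-l}\,T_m\big((e-z)^lu\big)
\]
does not depend on the constant $z$. Taking $z=0$ shows that $Bu=e^NT_{\Delta_h^Nm}u$.

Let $u$ be bounded and vanish outside $J_0\in\D_0$. By Lemma~\ref{lem:weights}(a), $\|Bu\|_{L^2(\R^d\setminus3J_0)}\lesssim\|u\|_{L^q}$. For $j\geq0$ put
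\[
U_j:=\sum_{J\in\D_{-j}}\ind_{3J}B(u\ind_J),
\]
so that $U_0=\ind_{3J_0}Bu$. Denoting the parent of $J$ by $\widehat J$, we have
\[
U_{j-1}-U_j=\sum_{J\in\D_{-j}}\ind_{3\widehat J\setminus3J}B(u\ind_J).
\]
For each $J$ let $z$ be the value of $e$ at its center, so that $|e-z|\lesssim2^{-j}$ on $3\widehat J$. Then $\|U_j\|_{L^2}\lesssim2^{-jN}\|u\|_{L^2}\to0$, and Lemma~\ref{lem:weights}(a) gives
\[
\|U_{j-1}-U_j\|_{L^2}^2\lesssim2^{-2jN}\sum_{J\in\D_{-j}}|J|\langle u\rangle_{q,J}^2\leq2^{-j(2N-d)}\|u\|_{L^q}^2.
\]
Summing over $j$, we obtain $\|(\Delta_h^Nm)\widehat u\|_{L^2}\lesssim\|u\|_{L^q}$.

Now let $f$ be a trigonometric polynomial. Let $\widehat\Psi\in C_c^\infty((-\frac12,\frac12)^d)$ equal $1$ on $[-\frac14,\frac14]^d$. Apply the last estimate to the restrictions of $f\Psi e^{2\pi i\eta\cdot x}$ to the unit cubes, and sum. Using finitely many values of $\eta$, we get
\[
\sum_k|\widehat f(k)|^2\int_{Q(k,1)}|\Delta_h^Nm|^2\lesssim\|f\|_{L^q(\T^d)}^2.
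\]
Integrate in $h$ and apply \ref{F6} to obtain (iii).
\end{proof}

\subsection{Lipschitz classes on the line}
Call a pseudometric $\varrho:\R\times\R\to[0,1]$ \emph{monotone} if $\varrho(\xi',\eta')\leq\varrho(\xi,\eta)$ whenever $\xi\leq\xi'\leq\eta'\leq\eta$. An example is $\varrho(\xi,\eta)=\min(1,\mu((\xi,\eta]))^{1/v}$ for $\xi\leq\eta$, where $\mu$ is any Borel measure and $v\geq1$. Let $\operatorname{Lip}(\varrho)$ be the space of bounded measurable functions that are Lipschitz with respect to $\varrho$.

\begin{theorem}\label{thm:metric}
Let $\varrho$ be a monotone pseudometric, put $\omega(\xi,t):=\varrho(\xi-t,\xi+t)$, and let $r\in[1,2)$. Every $m\in\operatorname{Lip}(\varrho)$ is an $L^p(\R)$ multiplier for all $p\in(r,r')$ if and only if $\ZZ_q(\omega)<\infty$ for all $q\in(r,2)$.
\end{theorem}
\begin{proof}
Each $m\in\operatorname{Lip}(\varrho)$ is a multiple of an element of $\Sy^1_\omega$, so sufficiency is contained in Theorem~\ref{thm:B}.

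For necessity, fix $r<p<q<2$. By the closed graph theorem, bounded subsets of $\operatorname{Lip}(\varrho)$ are uniformly bounded sets of $L^p$ multipliers. Fix $t$, $\lambda\in(0,1]$ and $k_0\in\Z$. Let $k_1<\dots<k_n$ be elements of $k_0+4\Z$ with $\omega(tk_i,t)\geq\lambda$. Put $\xi_i:=t(k_i-1)$ and
\[
b_i(\xi):=\ind_{\{\xi>\xi_i\}}\min\big(\lambda,\varrho(\xi_i,\xi)\big),\qquad b_{n+1}:=0.
\]
For $i\leq n$, the function $b_i$ is non-decreasing and $1$-Lipschitz for $\varrho$, and it equals $\lambda$ on $[t(k_i+1),\infty)$. The functions $b_{2l-1}-b_{2l}$ have disjoint supports. So for any signs, the symbol
\[
m:=\sum_l\varepsilon_l(b_{2l-1}-b_{2l})
\]
is bounded by $1$ and is $4$-Lipschitz for $\varrho$.

It is constant near each point of $t(k_0+2+4\Z)$. By \ref{F4}, the sequence $m(t(k+2))-m(t(k-2))$, $k\in k_0+4\Z$, extended by zero to $\Z$, is an $L^p(\T)$ multiplier of bounded norm. It equals $\varepsilon_l\lambda$ at $k_{2l-1}$ and $-\varepsilon_l\lambda$ at $k_{2l}$, and vanishes elsewhere. For $u\in L^p(\T)$ set
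\[
u_l(x):=\widehat u(k_{2l-1})e^{2\pi ik_{2l-1}x}-\widehat u(k_{2l})e^{2\pi ik_{2l}x},
\]
omitting the second term if $2l=n+1$. The inequalities of Minkowski and Khintchine give
\[
\lambda\Big(\sum_i|\widehat u(k_i)|^2\Big)^{\frac12}\lesssim\lambda\Big(\sum_l\|u_l\|_{L^1}^2\Big)^{\frac12}
\leq\lambda\Big\|\Big(\sum_l|u_l|^2\Big)^{\frac12}\Big\|_{L^1}\lesssim\|u\|_{L^p}.
\]
Summing over the four residue classes, we get $\ZZ_p(\ind_{\{\omega\geq\lambda\}})\lesssim\lambda^{-1}$. Proposition~\ref{prop:Z}(b) gives $\ZZ_q(\ind_{\{\omega\geq\lambda\}})\lesssim\lambda^{-\theta}$ for some $\theta<1$. Therefore $\ZZ_q(\omega)\lesssim\sum_{j\geq0}2^{-j(1-\theta)}<\infty$.
\end{proof}

\end{document}
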